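# A binomial formula for Jack polynomials as a sum over subsets, and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a random partition to every finite set of squares, and we extend the Okounkov–Olshanski binomial formula to a positive sum over all subsets of a Young diagram, with one free parameter per column. It follows that the positivity conjectured by Alexandersson and Féray holds at every value $\alpha>0$ of the Jack parameter. The conjecture itself, which asks for positivity also in powers of $\alpha$, is proved for two-row indices and for rectangular arguments. In general it remains open.

## 1. Jack polynomials and binomial coefficients ([M, St, OO])

Throughout, $\theta>0$ and $\alpha=1/\theta$. Identities that are rational in $\alpha$ are also read with $\alpha$ an indeterminate. Let $P_\mu$ be the monic Jack function, $\ell(\mu)$ the length of $\mu$, and $a(s),l(s)$ the arm and leg of a square $s$. Put
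$$H(\mu)=\prod_{s\in\mu}(a(s)+\theta l(s)+1),\qquad H'(\mu)=\prod_{s\in\mu}(a(s)+\theta l(s)+\theta),$$
$$J_\mu=\alpha^{|\mu|}H'(\mu)P_\mu,\qquad [u]_{\mu/\nu}=\prod_{(i,j)\in\mu/\nu}\bigl(u-(i-1)+\alpha(j-1)\bigr).$$
We write $\mathsf p_k,e_k,m_\mu$ for the power sums and the elementary and monomial functions. The coefficient of a basis element $b$ in $f$ is $[b]f$.

By [M, VI.10], with $\langle\,,\rangle$ the Jack scalar product,
$$J_\mu(1^n)=[n]_\mu,\qquad \langle J_\mu,P_\nu\rangle=\delta_{\mu\nu}\,\alpha^{|\mu|}H(\mu).\tag{1.1}$$
We write the Pieri rule [M, VI.6] as
$$k!\,e_kJ_\nu=\sum_{|\mu|=|\nu|+k}\pi(\nu,\mu)J_\mu .\tag{1.2}$$
Here $\pi(\nu,\mu)>0$ if $\mu/\nu$ is a vertical strip, and $\pi(\nu,\mu)=0$ otherwise. Knop and Sahi [KS] proved that
$$[m_\nu]J_\mu\in\mathbb N[\alpha].\tag{1.3}$$

For $\ell(\mu)\le n$ set $\Omega_\mu(x_1,\dots,x_n)=J_\mu(x_1,\dots,x_n)/[n]_\mu$. The main theorem of [OO] states that
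$$\Omega_\lambda(1+x_1,\dots,1+x_n)=\sum_\mu\binom\lambda\mu\Omega_\mu(x),\qquad \binom\lambda\mu=\frac{P^*_\mu(\lambda)}{H(\mu)},\tag{1.4}$$
where $P^*_\mu$ is the shifted Jack polynomial.

Given $x_1>\dots>x_m$, consider the probability density
$$\frac{\Gamma(m\theta)}{\Gamma(\theta)^m}\prod_{i<j}(x_i-x_j)^{1-2\theta}\prod_{i<j}(y_i-y_j)\prod_{i,j}|x_i-y_j|^{\theta-1}\tag{1.5}$$
on the set $x_1>y_1>x_2>\dots>y_{m-1}>x_m$. Starting from $x^{(n)}=x$, these densities define a Markov chain $x^{(n)},x^{(n-1)},\dots,x^{(1)}$, called the *corners process*. The integral representation of [Ok1] and [OO, §6] says that one step of the chain preserves the mean of $\Omega_\mu$. By iteration,
$$\mathbb E\,\Omega_\mu(x^{(m)})=\Omega_\mu(x),\qquad \ell(\mu)\le m\le n.\tag{1.6}$$

## 2. The random shape of a set of squares

The following identity will be used repeatedly:
$$(y+c)\binom yi=(i+1)\binom y{i+1}+(i+c)\binom yi .\tag{2.1}$$
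Let $h\ge\ell(\nu)$ be an integer and let $|\mu|=|\nu|+k$. Define numbers $c^h_j(\nu,\mu)$ by
$$\frac{\pi(\nu,\mu)}{k!}\,[h+y]_{\mu/\nu}=\sum_{j=0}^k c^h_j(\nu,\mu)\binom yj .\tag{2.2}$$

**Lemma 1.** *The number $c_j^h(\nu,\mu)$ is positive if $\mu/\nu$ is a vertical strip and $\ell(\mu)\le h+j$. Otherwise it is zero. Moreover,*
$$\sum_{|\mu|=|\nu|+k}c^h_j(\nu,\mu)=\binom h{k-j}.$$

*Proof.* Let $\mu/\nu$ be a vertical strip, and put $g=\max(\ell(\mu)-h,0)$. The squares of the strip below row $h$ are $(h+1,1),\dots,(h+g,1)$. Together they contribute $g!\binom yg$ to $[h+y]_{\mu/\nu}$. Each of the other $k-g$ squares contributes a factor $y+c$ with $c\ge1$. By (2.1), the product is a combination of $\binom yg,\dots,\binom yk$ with strictly positive coefficients. This proves the first two claims.

Now evaluate (1.2) at $1^{h+y}$ and use (1.1). The left sides of (2.2) then add up to
$$\binom{h+y}k=\sum_j\binom h{k-j}\binom yj .$$
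Comparing coefficients gives the last claim. ∎

Thus, whenever $0\le k-j\le h$, the numbers
$$K^h_{k,j}(\nu,\mu)=c^h_j(\nu,\mu)\Big/\binom h{k-j}$$
are transition probabilities from partitions of length $\le h$ to partitions of length $\le h+j$.

Let $S$ be any finite set of squares. Start with the empty partition and read the columns of $S$ from right to left. Suppose that the squares already read occupy $h$ rows, and that the next column has $k$ squares, of which $j$ lie outside those rows. Replace the current partition $\nu$ by $\mu$ with probability $K^h_{k,j}(\nu,\mu)$.

By Lemma 1 the length of the current partition never exceeds the number of rows occupied so far, so every step is defined. The outcome is a random partition of $|S|$. We call it the *shape* of $S$ and denote its law by $M_S$. Two properties are immediate:

- $M_S$ does not change when empty rows or columns are inserted or removed.
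- For given $S$ and $\mu$, the probability $M_S(\mu)$ is either zero for all $\alpha>0$ or positive for all $\alpha>0$.

For example, two squares in one row have shape $(2)$, and two squares in one column have shape $(1,1)$. Any other pair has these shapes with probabilities $1/(1+\alpha)$ and $\alpha/(1+\alpha)$.

## 3. Binomial formula

Our main result is this.

**Theorem.** *Let $\ell(\lambda)\le n$, let $x_1>\dots>x_n$, and let $z_1,z_2,\dots$ be arbitrary numbers. Then*
$$\mathbb E\prod_{(i,j)\in\lambda}\Bigl(z_j+x_i^{(\lambda'_j)}\Bigr)=\sum_{S\subset\lambda}\Bigl(\prod_{(i,j)\in\lambda\setminus S}z_j\Bigr)\sum_\mu M_S(\mu)\,\Omega_\mu(x),\tag{3.1}$$
*where $S$ runs over all $2^{|\lambda|}$ sets of squares of $\lambda$. If all $z_j=1$, the left side is $\Omega_\lambda(1+x_1,\dots,1+x_n)$. Consequently*
$$\binom\lambda\mu=\sum_{S\subset\lambda,\ |S|=|\mu|}M_S(\mu).\tag{3.2}$$

In words, $\binom\lambda\mu$ is the expected number of subsets of $\lambda$ that have shape $\mu$. The weights $M_S(\mu)$ do not depend on $\lambda$, $n$ or $z$.

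*Proof.* Let $I\subset\{1,\dots,m\}$ have $h\ge\ell(\nu)$ elements. There are $\binom{m-h}j\binom h{k-j}$ sets $T\subset\{1,\dots,m\}$ with $|T|=k$ and $|T\setminus I|=j$. By Lemma 1, $c_j^h(\nu,\mu)=0$ when $k-j>h$. So (2.2) at $y=m-h$ becomes
$$\frac{\pi(\nu,\mu)}{k!}\,[m]_{\mu/\nu}=\sum_{|T|=k}K^h_{k,|T\setminus I|}(\nu,\mu).\tag{3.3}$$
By (1.2), the left side is the coefficient of $\Omega_\mu$ in $e_k\Omega_\nu$, taken in $m$ variables. Therefore
$$\prod_{i=1}^m(z_1+y_i)\cdot\Omega_\nu(y)=\sum_{T\subset\{1,\dots,m\}}z_1^{\,m-|T|}\sum_\mu K^h_{|T|,|T\setminus I|}(\nu,\mu)\,\Omega_\mu(y).\tag{3.4}$$

We prove (3.1) for all $n$ by induction on the number of columns. The empty diagram is trivial. Put $m=\lambda'_1$, let $\lambda^-$ consist of the columns $2,3,\dots$ of $\lambda$, and condition on $x^{(m)}=y$. By the Markov property and the induction hypothesis, the conditional expectation of the product in (3.1) is
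$$\prod_{i=1}^m(z_1+y_i)\sum_{S^-\subset\lambda^-}\Bigl(\prod_{(i,j)\in\lambda^-\setminus S^-}z_j\Bigr)\sum_\nu M_{S^-}(\nu)\,\Omega_\nu(y).$$
Apply (3.4) to each term, with $I$ the set of rows occupied by $S^-$. This is allowed because $M_{S^-}(\nu)\neq0$ implies $\ell(\nu)\le|I|$.

Regard $T$ as a subset of the first column. Then $S=T\cup S^-$ runs over all subsets of $\lambda$, and by the definition of the shape
$$\sum_\nu M_{S^-}(\nu)\,K^{|I|}_{|T|,|T\setminus I|}(\nu,\mu)=M_S(\mu).$$
The conditional expectation is thus the right side of (3.1) with $y$ in place of $x$. Averaging over $y$ by (1.6) gives (3.1).

Now let all $z_j=1$. The density (1.5) is translation invariant, so (1.6) also holds for the function $\Omega_\mu(1+\cdot)$. In $m$ variables we have $\prod_i(1+y_i)\cdot\Omega_{\lambda^-}(1+y)=\Omega_\lambda(1+y)$. The same induction therefore shows that the left side of (3.1) is $\Omega_\lambda(1+x)$. Comparison with (1.4) gives (3.2). ∎

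**Remark.** Formula (1.4) has been carried over to Macdonald, Koornwinder and nonsymmetric polynomials [Ok2, Ok3, S1]. There too the coefficients are values of interpolation polynomials. Sahi [S2] proved that $\binom\lambda\mu\ge0$. Chen and Sahi [CS] proved that $\binom\lambda\mu$ increases with $\lambda$, for Jack polynomials and three related families, by comparing the terms of Okounkov's tableau formula [Ok1].

For Jack polynomials both facts are visible in (3.2), which also gives inequalities of every higher order (sections 4 and 7). Our recursion on columns is the transposed form of Okounkov's recursion on rows. The additional step is its splitting (3.3) into Markov kernels that do not depend on $m$.

For $\alpha=1$, sums over placements of squares in $\lambda$ come from the Stanley–Féray character formula [FS]. Alexandersson and Féray [AF] derived the corresponding positivity from it, using representations of symmetric groups. When $\lambda$ is a single column, (3.1) computes the mean characteristic polynomial of a corner; see [GM].

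## 4. Multirectangular coordinates ([AF])

For $\mathbf p,\mathbf r\in\mathbb N^d$, let $\mathbf r^{\mathbf p}$ be the diagram with $r_i$ columns of height
$$n_i=p_1+\dots+p_i,\qquad i=1,\dots,d.$$
Put
$$J^*_\mu=\alpha^{|\mu|}H'(\mu)P^*_\mu,\qquad \mathfrak K_\mu(\lambda)=\frac{[m_{\mu\cup1^{|\lambda|-|\mu|}}]J_\lambda}{(|\lambda|-|\mu|)!},$$
where $\mathfrak K_\mu(\lambda)=0$ if $|\lambda|<|\mu|$. By the *Newton coefficients* of a polynomial in $\mathbf p,\mathbf r$ we mean its coefficients in the basis $\prod_i\binom{p_i}{a_i}\binom{r_i}{b_i}$.

Alexandersson and Féray conjectured [AF, Conjecture 1.4] that the Newton coefficients of
$$\alpha^{|\mu|-\mu_1}J^*_\mu(\mathbf r^{\mathbf p})\qquad\text{and}\qquad\mathfrak K_\mu(\mathbf r^{\mathbf p})\tag{4.1}$$
are polynomials in $\alpha$ with nonnegative rational coefficients. They proved this for one-row $\mu$. For general $\mu$ they proved nonnegativity at $\alpha=1$, and they left the zonal case $\alpha=2$ open. The later positivity theorems of [NSS] and [BD] concern different expansions, in which signs of coordinates are reversed.

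**Proposition 1.** *For all $\mu$ and $d$, every Newton coefficient of either function in (4.1) is a polynomial in $\alpha$ that is identically zero or strictly positive on $(0,\infty)$.*

In particular, this settles the case $\alpha=2$. By Pólya's theorem on positive polynomials, it also shows that the conjecture holds after multiplication by a power of $1+\alpha$ that depends on $\mu$ and $d$.

Both functions are read off from
$$F_\lambda=\sum_\mu\binom\lambda\mu J_\mu .$$
Indeed, let $s=|\lambda|-|\mu|\ge0$. Formula (5.5) of [OO] says that $s!\,P^*_\mu(\lambda)=H(\lambda)\,[P_\lambda](\mathsf p_1^sP_\mu)$. The adjoint of multiplication by $\mathsf p_1$ is $\alpha\,\partial/\partial\mathsf p_1$, so by (1.1) this formula is equivalent to
$$F_\lambda=\exp(\partial/\partial\mathsf p_1)\,J_\lambda.\tag{4.2}$$
The derivative $\partial f/\partial\mathsf p_1$ is the coefficient of $t_0$ in $f(t_0,t_1,t_2,\dots)$. This and (1.4) give
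$$\mathfrak K_\mu(\lambda)=[m_\mu]F_\lambda,\qquad J^*_\mu(\lambda)=H(\mu)\,[P_\mu]F_\lambda .\tag{4.3}$$

*Proof of Proposition 1.* The rows of $\mathbf r^{\mathbf p}$ form bands of sizes $p_i$, and its columns form bands of sizes $r_i$. Sort the sets $S$ in (3.2) by the rows and columns they occupy. If $S$ occupies $a_i$ rows and $b_i$ columns of the $i$-th bands, then deleting all other rows and columns turns $\mathbf r^{\mathbf p}$ into $\mathbf b^{\mathbf a}$ and does not change $M_S$. Hence
$$\binom{\mathbf r^{\mathbf p}}\mu=\sum_{\mathbf a,\mathbf b}\Bigl(\sum_SM_S(\mu)\Bigr)\prod_i\binom{p_i}{a_i}\binom{r_i}{b_i}.\tag{4.4}$$
The inner sum is over the sets $S\subset\mathbf b^{\mathbf a}$ of size $|\mu|$ that occupy $\sum a_i$ rows and $\sum b_i$ columns. Only finitely many $\mathbf a,\mathbf b$ contribute. The claim about signs now follows from (4.3), (1.3) and the second property of $M_S$.

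Newton coefficients are integer combinations of values at diagrams. So it remains to check that these values are polynomials in $\alpha$. By (4.2) and (1.3), the monomial coefficients of $F_\lambda$ lie in $\mathbb Q[\alpha]$. This settles $\mathfrak K_\mu$. It also shows that
$$\alpha^{|\mu|}J^*_\mu(\lambda)=\langle J_\mu,F_\lambda\rangle=\alpha^{|\mu|}H(\mu)\cdot[P_\mu]F_\lambda$$
lies in $\mathbb Q[\alpha]$.

The polynomial $\alpha^{|\mu|}H(\mu)$ is divisible by $\alpha^{\mu_1}$, because $\mu$ has $\mu_1$ squares with zero leg. The factor $[P_\mu]F_\lambda$ has no pole at $\alpha=0$, because the matrix expressing the $P_\nu$ in monomials is unitriangular and, by (1.3), regular there. Thus $\alpha^{|\mu|-\mu_1}J^*_\mu(\lambda)\in\mathbb Q[\alpha]$. ∎

For the next two sections we put the column recursion in operator form. Define
$$D_uJ_\nu=[u]_\nu J_\nu,\qquad C_{u,k}J_\nu=\frac1{k!}\sum_{|\mu|=|\nu|+k}\pi(\nu,\mu)[u]_{\mu/\nu}J_\mu,\qquad C_u=\sum_{k\ge0}C_{u,k}.$$
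The operators $C_{u,k}$ are polynomial in $u$, and $C_{u,k}D_u=D_ue_k$. Since $D_u$ is invertible for generic $u$, the $C_{u,k}$ with the same $u$ commute. By (3.2) and (3.3) we have $F_\lambda=C_{\lambda'_1}F_{\lambda^-}$. Also $C_01=1$. Therefore
$$F_{\mathbf r^{\mathbf p}}=C_{n_d}^{\,r_d}\cdots C_{n_1}^{\,r_1}\,1.\tag{4.5}$$

Let $R$ be the set of Laurent polynomials in $\alpha$ with nonnegative rational coefficients. By Proposition 1, to prove a case of the conjecture it suffices to show that the Newton coefficients lie in $R$.

## 5. Two rows or two columns

**Proposition 2.** *If $\ell(\mu)\le2$, the Alexandersson–Féray conjecture holds for both functions in (4.1) and all $d$. For the first function it also holds if $\mu_1\le2$.*

We pass to two variables $t_1,t_2$. This kills the span of the $J_\nu$ with $\ell(\nu)>2$, which is stable under all $C_{u,k}$. On the quotient we have $C_u=1+A_u+B_u$, where $A_u=C_{u,1}$ and $B_u=C_{u,2}$. Explicitly,
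$$A_u=ue_1+\alpha(t_1^2\partial_1+t_2^2\partial_2),\qquad B_uP_\nu=(u+\alpha\nu_1)(u-1+\alpha\nu_2)\,e_2P_\nu.\tag{5.1}$$
The second formula follows from $e_2P_\nu=P_{\nu+(1,1)}$. For the first, recall [St] that the operator
$$\Box=\frac\alpha2(t_1^2\partial_1^2+t_2^2\partial_2^2)+\frac{t_1^2\partial_1-t_2^2\partial_2}{t_1-t_2}$$
acts on $P_\nu$ by the scalar $\sum_{(i,j)\in\nu}(2-i+\alpha(j-1))$. Hence $A_1=\Box e_1-e_1\Box$, and $A_u=A_1+(u-1)e_1$.

Let $U$ be the set of $R$-linear combinations of products of the polynomials $e_2$ and $J_{(m)}(t_1,t_2)$, $m\ge0$.

**Lemma 2.** *For all $k,j,s\ge0$ there are polynomials $w_{l,i}(u)$ with coefficients in $U$, with $w_{0,0}=1$, such that*
$$A_{u+1}^kB_{u+1}^jf=\sum_{l=0}^k\sum_{i=0}^jw_{l,i}(u)\,A_u^{k-l}B_u^{j-i}f\tag{5.2}$$
*for every homogeneous symmetric polynomial $f(t_1,t_2)$ of degree $s$.*

*Proof.* Write $(a)_i=a(a+1)\cdots(a+i-1)$. For $|\nu|=s$ put
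$$X=u\theta+\nu_1,\qquad Y=(u-1)\theta+\nu_2,\qquad c=X+Y+\theta=2u\theta+s.$$
By (5.1), $B_u^jP_\nu=\alpha^{2j}(X)_j(Y)_j\,e_2^jP_\nu$. Comparing the coefficients of $v^j$ in Euler's transformation
$${}_2F_1(X+\theta,Y+\theta;c;v)=(1-v)^{-\theta}\,{}_2F_1(X,Y;c;v)$$
gives
$$(X+\theta)_j(Y+\theta)_j=\sum_i\binom ji(\theta)_i\,(c+j-i)_i\,(X)_{j-i}(Y)_{j-i}.$$
Since $c$ depends on $\nu$ only through $s$, we obtain
$$B_{u+1}^jf=\sum_i\binom ji\alpha^{2i}(c+j-i)_i\,(\theta)_i\,e_2^i\,B_u^{j-i}f .$$

By (5.1) we also have the Leibniz rule $A_{u+1}(gf)=(A_1g)f+g\,A_uf$. Applying it $k$ times yields (5.2) with
$$w_{l,i}(u)=\binom kl\binom ji\alpha^{2i}\,(2u\theta+s+j-i)_i\cdot(\theta)_i\,A_1^l(e_2^i).$$

It remains to show that $(\theta)_iA_1^l(e_2^i)\in U$. Put $q=(1-vt_1)(1-vt_2)$ and $G_i=(\theta)_i\,q^{-\theta-i}$. Then
$$\sum_l\frac{v^l}{\alpha^l\,l!}\,(\theta)_i\,A_1^l(e_2^i)=e_2^i\,G_i,$$
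because both sides satisfy $\alpha\,\partial_vg=A_1g$ and they agree at $v=0$. Moreover,
$$G_0=\sum_m\frac{J_{(m)}}{\alpha^m\,m!}\,v^m,\qquad G_{i+1}=\frac1{1-v^2e_2}\,(v\partial_v+\theta+i)\,G_i .$$
The first equality is the generating function of one-row Jack polynomials. The second follows from $q-v\partial_vq=1-v^2e_2$. By induction on $i$, all coefficients of the series $G_i$ lie in $U$. ∎

*Proof of Proposition 2.* Let $\mathcal U$ be the set of polynomials in $\mathbf p$ whose Newton coefficients lie in $U$. It is stable under multiplication by elements of $U$ and, by (2.1), under multiplication by each $p_i$. We claim that every expression
$$W=A_{n_d}^{k_d}B_{n_d}^{j_d}\cdots A_{n_1}^{k_1}B_{n_1}^{j_1}\,1$$
lies in $\mathcal U$. We use induction on $d$ and, for fixed $d$, on $k_d+j_d$.

First set $p_d=0$. If $d=1$, then $W$ becomes $0$ or $1$. If $d>1$, then $n_d=n_{d-1}$, the two leftmost groups of operators commute, and $W$ becomes an expression with $d-1$ groups. In both cases $W|_{p_d=0}\in\mathcal U$.

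Next, by Lemma 2, the difference $W|_{p_d\to p_d+1}-W$ is a sum of terms $w_{l,i}(n_d)W'$, where $W'$ has a smaller value of $k_d+j_d$. So this difference lies in $\mathcal U$. Every Newton coefficient of $W$ is a Newton coefficient either of $W|_{p_d=0}$ or of this difference. The claim follows.

Substitute $C_u^r=\sum_b\binom rb(A_u+B_u)^b$ into (4.5). By the claim, all Newton coefficients of $F_{\mathbf r^{\mathbf p}}(t_1,t_2)$ lie in $U$. In view of (4.3), we must check that $[m_\mu]w$ and $H(\mu)[P_\mu]w$ lie in $R$ for $w=e_2^a\prod_iJ_{(\rho_i)}$.

For $[m_\mu]w$ this follows from (1.3). The coefficient $[P_\mu]w$ vanishes unless $\nu=\mu-(a,a)$ is a partition of $|\rho|$. In that case (1.1) gives
$$H(\mu)\,[P_\mu]w=\frac{H(\mu)}{H(\nu)}\,\alpha^{-|\nu|}\Bigl\langle J_\nu,\prod_iJ_{(\rho_i)}\Bigr\rangle=\frac{H(\mu)}{H(\nu)}\,\prod_i\rho_i!\cdot[m_\rho]J_\nu .$$
The last step uses the fact that the products $\prod_iJ_{(\rho_i)}/(\alpha^{\rho_i}\rho_i!)$ form the basis dual to the $m_\rho$ [M, VI.10]. The ratio $H(\mu)/H(\nu)$ is the product of the factors of $H(\mu)$ in the first $a$ columns, so it lies in $R$. Together with (1.3), this proves the case $\ell(\mu)\le2$.

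Finally, the substitution $\mathsf p_k\mapsto(-\theta)^{k-1}\mathsf p_k$ sends $J_\lambda$ with parameter $\alpha$ to $J_{\lambda'}$ with parameter $1/\alpha$ [M, VI.10]. By (4.2), $\binom\lambda\mu$ is therefore invariant under $(\lambda,\mu,\alpha)\mapsto(\lambda',\mu',1/\alpha)$. So is $\alpha^{|\mu|}H(\mu)H'(\mu)$, and hence so is $J^*_\mu(\lambda)$. Transposition exchanges $\mathbf p$ with $\mathbf r$ and reverses their order, and $\alpha\mapsto1/\alpha$ preserves $R$. This gives the case $\mu_1\le2$. ∎

**Remark.** Sahi conjectured that $J^*_\mu(\lambda)$ lies in $\mathbb N[\alpha]$ up to a power of $\alpha$; see [NSS, §1.4]. Integrality of the coefficients follows from [NSS, Theorem A]. Proposition 2 therefore proves this conjecture for all $\lambda$ whenever $\mu$ has at most two rows or at most two columns. The earlier results in [NS] and [CS] restrict the skew diagram $\lambda/\mu$ instead, to two rows and to one square respectively.

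## 6. Rectangles

**Proposition 3.** *If $d=1$, the Alexandersson–Féray conjecture holds for both functions in (4.1) and all $\mu$.*

We use the nonsymmetric Jack polynomials $E_\eta$, $\eta\in\mathbb N^N$, which form a basis of $\mathbb Q(\alpha)[t_1,\dots,t_N]$. We need three facts from [KS, §§2–4].

1. For a partition $\nu$, the span $\mathcal P_\nu$ of the $E_\eta$ with $\eta$ a rearrangement of $\nu$ is stable under permutations of the variables and contains $P_\nu$.
2. Let $s_{1j}$ exchange $t_1$ and $t_j$. The operator
$$\xi=\alpha t_1\partial_1+\sum_{j>1}\frac{t_j}{t_1-t_j}(1-s_{1j})$$
acts on $E_\eta$ by the scalar $\alpha\eta_1-\#\{j:\eta_j>\eta_1\}$.
3. $t_NE_\eta(t_N,t_1,\dots,t_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}(t)$.

Extend $D_u$ to all polynomials by letting it act on $\mathcal P_\nu$ as the scalar $[u]_\nu$. It commutes with permutations of the variables. If $E_\eta\in\mathcal P_\nu$, then by facts 1 and 3 we have $t_1E_\eta\in\mathcal P_\mu$, where $\mu/\nu$ is the square in row $1+\#\{j:\eta_j>\eta_1\}$ and column $\eta_1+1$. By fact 2,
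$$D_u(t_1f)=t_1\,D_u\bigl((u+\xi)f\bigr).\tag{6.1}$$

The proof of the next lemma removes a square from a longest row and lets other squares slide to shorter rows. This device is the *glissade* of Naqvi, Sahi and Sergel [NSS], who applied it to a different operator.

**Lemma 3.** *Let $\beta\in\mathbb N^N$ have $s$ nonzero entries. Then each monomial coefficient of $D_ut^\beta$ is an $\mathbb N[\alpha]$-linear combination of the $\binom ui$ with $i\ge s$.*

*Proof.* We use induction on $|\beta|$; the case $\beta=0$ is clear. After permuting the variables we may assume that $\beta_1=a+1$ is a largest entry. Write $t^\beta=t_1t^\gamma$. For $j>1$ and $b=\gamma_j$ we have
$$\frac{t_j}{t_1-t_j}\bigl(t_1^at_j^b-t_1^bt_j^a\bigr)=\begin{cases}\sum_{l=1}^{a-b}t_1^{a-l}t_j^{b+l},&b\le a,\\[2pt] -t_1^at_j^b,&b=a+1.\end{cases}$$
So (6.1) gives
$$D_ut^\beta=t_1\Bigl((u-e+\alpha a)\,D_ut^\gamma+\sum_\delta D_ut^\delta\Bigr).$$
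Here $e=\#\{j>1:\beta_j=\beta_1\}\le s-1$, and every $\delta$ has at least as many nonzero entries as $\gamma$.

If $a\ge1$, then $\gamma$ has $s$ nonzero entries, and the claim follows from the induction hypothesis and (2.1). If $a=0$, there are no terms $\delta$, the vector $\gamma$ has $s-1$ nonzero entries, and $e=s-1$. By (2.1), multiplication by $u-s+1$ turns each $\binom ui$ with $i\ge s-1$ into an $\mathbb N$-linear combination of those with $i\ge s$. ∎

*Proof of Proposition 3.* Put $\Pi=\prod_{i\le N}(1+t_i)$ with $N\ge|\mu|$. By (4.5),
$$F_{(r^p)}=D_p(\Pi^r)=\sum_b\binom rb\,D_p\bigl((\Pi-1)^b\bigr).$$
The monomial coefficients of $(\Pi-1)^b$ are nonnegative integers. So Lemma 3 and (4.3) prove the claim for $\mathfrak K_\mu$.

Expanding $\Pi^r$ by the dual Cauchy identity gives the known product
$$J^*_\mu(r^p)=\prod_{(i,j)\in\mu}\bigl(p-(i-1)+\alpha(j-1)\bigr)\bigl(r-(j-1)+\theta(i-1)\bigr).$$
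Consider the factors containing $p$. Those in the first column multiply to $\ell(\mu)!\binom p{\ell(\mu)}$. Each of the others has the form $p-e+c$ with an integer $e<\ell(\mu)$ and $c\in R$. By (2.1), their product has Newton coefficients in $R$. The factors containing $r$ are treated in the same way, starting from the first row. ∎

## 7. Other applications

Inclusion–exclusion in (3.2) gives inequalities of all orders. Let $\nu^1,\dots,\nu^s\subset\lambda$ be diagrams. For $I\subset\{1,\dots,s\}$ put $\nu^I=\bigcap_{i\in I}\nu^i$, with $\nu^\emptyset=\lambda$. Then
$$\sum_I(-1)^{|I|}\binom{\nu^I}\mu\ge0,\tag{7.1}$$
because the left side is the sum of $M_S(\mu)$ over the sets $S\subset\lambda$ contained in no $\nu^i$. The case $s=1$ is the monotonicity theorem of [CS] for Jack polynomials.

For arbitrary partitions $\lambda,\nu^1,\dots,\nu^s$ we also have
$$\sum_I(-1)^{s-|I|}\binom{\lambda+\sum_{i\in I}\nu^i}\mu\ge0.\tag{7.2}$$
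Indeed, the columns of $\lambda+\nu^1+\dots+\nu^s$ are the columns of the summands, sorted by height. Deleting empty columns does not change $M_S$. So the left side of (7.2) is the sum of $M_S(\mu)$ over the sets $S$ that meet a column of every $\nu^i$. The same argument with rows proves (7.2) with the union of parts in place of the sum. By (1.4), the corresponding alternating sums of the polynomials $\Omega_\lambda(1+x)$ are nonnegative combinations of Jack polynomials.

We have not proved the Alexandersson–Féray conjecture in full. The probabilities $M_S(\mu)$ have denominators in $\alpha$ that cancel only after summation. Outside the cases of sections 5 and 6, our argument gives the signs of the Newton coefficients at every $\alpha>0$, but not the signs of their coefficients as polynomials in $\alpha$.
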